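\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gauss}{\mathcal{N}(0,1)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}

\begin{document}
\title[Nonlinear functionals of spherical eigenfunctions]{A Short Proof of the Central Limit Theorem for Nonlinear Functionals of Random Spherical Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative Central Limit Theorem of Marinucci and Wigman for Hermite transforms of Gaussian spherical eigenfunctions. At every order, the fourth cumulant is controlled by one symmetry argument and the arithmetic--geometric mean inequality. No decomposition of the domain and no Clebsch--Gordan coefficients are needed. The resulting estimates are sharp, and they also determine the exact speed of convergence in total variation.

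\begin{itemize}
\item \textbf{Keywords and Phrases:} Random Spherical Harmonics, Polyspectra, Fourth Moment Theorem, Total Variation Distance
\item \textbf{AMS Classification:} 60G60; 60F05, 42C10
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Many statistics of a Gaussian eigenfunction on the sphere are studied through its \emph{polyspectra}, the integrals of its Hermite transforms. The third of these is used to test the Gaussianity of Cosmic Microwave Background data \cite{M08}. The fourth governs the fluctuations of the nodal length \cite{MRW}. The odd ones together make up the Defect, the area where the eigenfunction is positive minus the area where it is negative \cite{MW11}.

Marinucci and Wigman \cite{MW} proved that the polyspectra are asymptotically Gaussian at high energy. Their proof has three separate parts. Order three is taken from \cite{M08}. Order four is a computation with Clebsch--Gordan coefficients and their asymptotics. For higher orders they classify the diagrams on four rows, split each integral into a local and a global part, and optimize the cut-off.

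Marinucci and Rossi \cite{MR} shortened the last part and improved its rate. They keep only the circular diagrams and estimate them by the Cauchy--Schwarz inequality, but these estimates do not reach orders three and four in low dimensions. Rossi \cite{R} then treated order three, in every dimension, through sums of Gaunt integrals. Versions of the fourth order result for planar domains and spherical caps are in \cite{NPR,T}. Our aim is to prove the theorem of \cite{MW} for all orders by one brief argument.

\subsection{Statement of the main results}

Let $dx$ be the uniform probability measure on $\Sp$, and let $f_l$ be the Gaussian eigenfunction of degree $l$. This is the centred Gaussian field with covariance
\[
\rho(x,y):=\E[f_l(x)f_l(y)]=P_l(\langle x,y\rangle),
\]
where $P_l$ is the Legendre polynomial. With $H_q$ the monic Hermite polynomials for the law $\Gauss$, put
\[
h_{l;q}=\int_{\Sp}H_q(f_l(x))\,dx,\qquad
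\widetilde h_{l;q}=\frac{h_{l;q}}{\sqrt{\Var(h_{l;q})}} .
\]
The variable $h_{l;q}$ vanishes if $q=1$, or if $q$ and $l$ are both odd. As in \cite{MW}, we therefore take $q\ge2$ and let $l\to\infty$ through \emph{even} integers. We write $d_{TV}$ for the total variation distance.

\begin{theorem}\label{thm:main}
For every $q\ge2$ we have $\widetilde h_{l;q}\to_d\Gauss$. More precisely,
\[
d_{TV}\big(\widetilde h_{l;q},\Gauss\big)=
\begin{cases}
O(l^{-1/2}) & q\ne4,\\
O(1/\log l) & q=4.
\end{cases}
\]
\end{theorem}

This contains Theorem 1.1 of \cite{MW} and the total variation bounds that accompany it. For $q\ge5$ it improves the rate of \cite{MR}, which is $l^{-1/4}$ with an extra logarithm when $q=5,6$. The statement in \cite{MW} carries the nondegeneracy hypothesis
\[
c_q:=\int_0^\infty J_0(\psi)^q\,\psi\,d\psi>0,
\]
where $J_0$ is the Bessel function. Grotto, Maini and Todino \cite{GMT} showed that it always holds.

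\subsection{On the proof and outline of the paper}

Like the earlier proofs, ours starts from the Fourth Moment Theorem. As in \cite{MR}, this leaves us with the integrals
\begin{equation}\label{eq:K}
K(r,s)=\int_{(\Sp)^4}\rho(x,y)^r\rho(y,z)^s\rho(z,w)^r\rho(w,x)^s\,dx\,dy\,dz\,dw ,
\end{equation}
where $r,s\ge1$ and $r+s=q$. Each is attached to a cycle with four edges.

If $r$ or $s$ equals $1$, rotation invariance gives the integral exactly, as a multiple of the squared variance. This alone settles $q=2,3$, and it is the only place in the cumulant estimate where the oscillation of $P_l$ matters.

Otherwise we take absolute values, delete one edge, and share its exponent among the other three. The cycle becomes a path, along which the integral factorizes. The new exponents are $8/3$ or $10/3$. Both are less than $4$, and in that range $\int|\rho(x,y)|^p\,dy\ll l^{-p/2}$. So each factor $\rho$ still contributes its typical size $l^{-1/2}$, and nearby points need no separate treatment.

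Both tools are classical. The first is a case of the Funk--Hecke formula. Its consequence for $K(1,q-1)$ was reached by expansion in spherical harmonics in \cite{M08,R} for $q=3$ and in \cite{MW} for $q=4$. Caramellino, Giorgio and Rossi \cite{CGR} extend such formulas to higher orders, and they also bound diagram integrals by spanning trees. The second tool is a form of Young's convolution inequality, which is used for cumulants of stationary processes in \cite{ALS,BBNP}. Our contribution is the observation that these two steps, with the fractional exponents above, give the whole cumulant estimate in sharp form.

Section~\ref{sec:clt} contains the proof. Beyond the elementary theory of spherical harmonics, it quotes only the Fourth Moment Theorem and the classical asymptotics of $P_l$ and $J_0$, all of which are also used in \cite{MW}. Section~\ref{sec:appl} derives the exact rates of convergence and the Central Limit Theorem for general functionals. The Appendix serves only to remove the nondegeneracy hypothesis.

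\subsubsection{Some conventions}
We write $a\ll b$ or $a=O(b)$ if $|a|\le Cb$ for all large even $l$, and $a\approx b$ if $a\ll b\ll a$. Constants may depend on any fixed parameter, such as $q$ or $p$. The dependence on $l$ is often omitted from the notation.

\section{The central limit theorem for $h_{l;q}$, $q\ge2$}\label{sec:clt}

\subsection{Some preliminaries}

Let $Y_1,\dots,Y_{2l+1}$ be a real orthonormal basis of the spherical harmonics of degree $l$, and put $e_x=(2l+1)^{-1/2}(Y_j(x))_j\in\mathbb R^{2l+1}$. The addition formula says that $\rho(x,y)=\langle e_x,e_y\rangle$. Hence $e_x$ is a unit vector, $|\rho|\le1$, and we may take $f_l(x)=\langle\xi,e_x\rangle$ with $\xi$ a standard Gaussian vector. The moments
\[
v_q=\int_{\Sp}\rho(x,y)^q\,dy=\int_0^{\pi/2}P_l(\cos\theta)^q\sin\theta\,d\theta,
\qquad
m_p=\int_{\Sp}|\rho(x,y)|^p\,dy
\]
do not depend on $x$, and orthonormality gives $v_2=1/(2l+1)$.

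Put $N=l+1/2$. We use Hilb's formula and the asymptotics of $J_0$ \cite[Theorem 8.21.6 and (1.71.7)]{Sz}:
\begin{align}
P_l(\cos\theta)&=\Big(\frac{\theta}{\sin\theta}\Big)^{1/2}J_0(N\theta)+O(l^{-3/2}), &&0<\theta\le\pi/2,\label{eq:hilb}\\
J_0(\psi)&=\Big(\frac{2}{\pi\psi}\Big)^{1/2}\cos(\psi-\pi/4)+O(\psi^{-3/2}), &&\psi\ge1.\label{eq:bessel}
\end{align}
Both errors are uniform. It follows that $|P_l(\cos\theta)|\ll\min\{1,(l\theta)^{-1/2}\}$ on $(0,\pi/2]$, and integrating this bound gives
\begin{equation}\label{eq:mom}
m_p\ll
\begin{cases}
l^{-p/2} & 0<p<4,\\
l^{-2}\log l & p=4,\\
l^{-2} & p>4.
\end{cases}
\end{equation}

The next lemma is known \cite{MW11,MW}. We prove it to keep the argument self-contained.

\begin{lemma}\label{lem:var}
We have $v_4\approx l^{-2}\log l$, and $l^2v_q\to c_q$ for $q\ge5$.
\end{lemma}

\begin{proof}
The upper bound for $v_4$ is in \eqref{eq:mom}. For the lower bound, \eqref{eq:bessel} and then \eqref{eq:hilb} give
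\[
\log l\ll\int_0^{\pi N/2}J_0(\psi)^4\psi\,d\psi
=N^2\int_0^{\pi/2}J_0(N\theta)^4\theta\,d\theta\ll l^2(v_4+l^{-6}).
\]
For $q\ge5$, write
\[
N^2v_q=\int_0^{\pi N/2}P_l\big(\cos(\psi/N)\big)^q\,N\sin(\psi/N)\,d\psi .
\]
The integrand tends to $J_0(\psi)^q\psi$ by \eqref{eq:hilb}, and it is $O(\min\{1,\psi^{-3/2}\})$. Dominated convergence applies.
\end{proof}

\subsection{Cumulants of $h_{l;q}$}

We recall the Fourth Moment Theorem of Nualart and Peccati, in the quantitative form due to Nourdin and Peccati \cite[Lemma 5.2.4 and Theorem 5.2.6]{NP}. Let $F=I_q(g)$ be the multiple Wiener integral of a symmetric tensor $g\ne0$ of order $q\ge2$. Then $\Var(F)=q!\|g\|^2$, and
\begin{gather}
d_{TV}\Big(\frac{F}{\sqrt{\Var(F)}},\Gauss\Big)\le2\sqrt{\frac{q-1}{3q}\,\frac{\cum_4(F)}{\Var(F)^2}},\label{eq:NP}\\
\cum_4(F)=q!^2\sum_{r=1}^{q-1}\binom qr^2\Big\{\|g\otimes_rg\|^2+\binom{2q-2r}{q-r}\|g\widetilde\otimes_rg\|^2\Big\}.\notag
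\end{gather}
Here $g\otimes_rg$ is the contraction of two copies of $g$ over $r$ indices. Its symmetrization $g\widetilde\otimes_rg$ has no larger norm.

Since $H_q(f_l(x))=I_q(e_x^{\otimes q})$, we have $h_{l;q}=I_q(g)$ with
\begin{equation}\label{eq:g}
g=\int e_x^{\otimes q}\,dx,\qquad
g\otimes_rg=\iint\rho(x,y)^r\,e_x^{\otimes(q-r)}\otimes e_y^{\otimes(q-r)}\,dx\,dy .
\end{equation}
Thus $\|g\|^2=v_q$ and $\|g\otimes_rg\|^2=K(r,q-r)$. In particular $K(r,s)=K(s,r)\ge0$, and
\begin{equation}\label{eq:cum}
\Var(h_{l;q})=q!\,v_q,\qquad
\cum_4(\widetilde h_{l;q})\approx\sum_{r=1}^{q-1}\frac{K(r,q-r)}{v_q^2}.
\end{equation}

\begin{proposition}\label{prop:K}
\mbox{}
\begin{enumerate}
\item For every $q\ge2$, we have $K(1,q-1)=v_q^2/(2l+1)$.
\item We have $K(2,2)\ll l^{-4}$, and $K(r,s)\ll l^{-5}$ if $r\ge2$ and $s\ge3$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:K}}

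\subsubsection{Cycles with an exponent equal to one}

Fix $z$, and consider $\int\rho(x,y)\rho(y,z)^{q-1}dy$ as a function of $x$. It is a spherical harmonic of degree $l$, because each $\rho(\cdot,y)$ is one. It is invariant under the rotations that fix $z$, so it is a multiple of the zonal harmonic $\rho(\cdot,z)$. Setting $x=z$ identifies the multiple:
\begin{equation}\label{eq:FH}
\int_{\Sp}\rho(x,y)\rho(y,z)^{q-1}\,dy=v_q\,\rho(x,z).
\end{equation}
Apply this to the integrals over $y$ and over $w$ in \eqref{eq:K}. We obtain
\[
K(1,q-1)=v_q^2\iint\rho(x,z)^2\,dx\,dz=\frac{v_q^2}{2l+1}.
\]

\subsubsection{The remaining cycles}

We state the inequality for any length $k$, since triangles will appear in Section~\ref{sec:appl}.

\begin{lemma}\label{lem:cycle}
Let $k\ge3$, and let $0<a_1,\dots,a_k<p$ satisfy $\sum_ia_i=(k-1)p$. Then, with $x_{k+1}=x_1$,
\[
\int_{(\Sp)^k}\prod_{i=1}^k|\rho(x_i,x_{i+1})|^{a_i}\,dx_1\cdots dx_k\le m_p^{k-1}.
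\]
\end{lemma}

\begin{proof}
Put $t_i=|\rho(x_i,x_{i+1})|$. The weights $\lambda_j=1-a_j/p$ are positive and sum to $1$. By the arithmetic--geometric mean inequality,
\[
\prod_it_i^{a_i}=\prod_j\Big(\prod_{i\ne j}t_i^p\Big)^{\lambda_j}\le\sum_j\lambda_j\prod_{i\ne j}t_i^p .
\]
Each product on the right runs over a path with $k-1$ edges. Integrating out one endpoint at a time shows that its integral is $m_p^{k-1}$.
\end{proof}

Take the exponents $(2,2,2,2)$, with $p=8/3$. By \eqref{eq:mom},
\[
K(2,2)\le m_{8/3}^3\ll l^{-4}.
\]
If $r\ge2$ and $s\ge3$, then $|\rho|\le1$ lets us lower the exponents to $(2,3,2,3)$, with $p=10/3$. Hence
\[
K(r,s)\le m_{10/3}^3\ll l^{-5}.
\]
This proves Proposition~\ref{prop:K}.\qed

\subsection{Concluding the proof of Theorem \ref{thm:main}}

The variances are positive for large $l$, by Lemma~\ref{lem:var} and the nondegeneracy checked in Lemma~\ref{lem:pos}. In \eqref{eq:cum}, the terms $r=1$ and $r=q-1$ equal $1/(2l+1)$. For $q=2,3$ there are no others. For $q=4$ the remaining term is $O(l^{-4}/v_4^2)=O((\log l)^{-2})$. For $q\ge5$ the remaining terms are $O(l^{-5}/v_q^2)=O(1/l)$. Therefore
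\begin{equation}\label{eq:final}
\cum_4(\widetilde h_{l;q})\approx\frac1l\quad(q\ne4),\qquad
\cum_4(\widetilde h_{l;4})\ll\frac1{(\log l)^2},
\end{equation}
and \eqref{eq:NP} gives the theorem.\qed

\section{Applications}\label{sec:appl}

\subsection{Exact rates for the polyspectra}

By \eqref{eq:final}, we have $\cum_4(h_{l;q})\approx l^{-5}$ for $q\ge5$. This is the order predicted in a footnote to Section~2 of \cite{MW}.

The same estimates give the exact speed of convergence, if we replace \eqref{eq:NP} by the optimal fourth moment theorem \cite[Theorem 1.2]{NPopt}. It states that a sequence $F_l$ of unit variance in a fixed Wiener chaos of order $q\ge2$, with $\cum_4(F_l)\to0$, satisfies
\[
d_{TV}(F_l,\Gauss)\approx\max\{|\E[F_l^3]|,\ \cum_4(F_l)\}.
\]

\begin{corollary}
We have
\[
d_{TV}\big(\widetilde h_{l;q},\Gauss\big)\approx
\begin{cases}
l^{-1/2} & q=2,\\
(\log l)^{-3/2} & q=4,\\
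l^{-1} & q=3\text{ or }q\ge5.
\end{cases}
\]
\end{corollary}

\begin{proof}
In view of \eqref{eq:final}, only the third moments remain to be estimated. For odd $q$ they vanish, by the symmetry $f_l\mapsto-f_l$. For $q=2n$, the generating function of the Hermite polynomials gives
\[
\E[h_{l;q}^3]=\Big(\frac{q!}{n!}\Big)^3T_n,\qquad
T_n=\iiint\big(\rho(x,y)\rho(y,z)\rho(z,x)\big)^n\,dx\,dy\,dz .
\]
By \eqref{eq:FH} we have $T_1=v_2^2$, so $\E[\widetilde h_{l;2}^3]\approx l^{-1/2}$. For $n\ge3$, Lemma~\ref{lem:cycle} gives $|T_n|\le m_{9/2}^2\ll l^{-4}$, so $\E[\widetilde h_{l;q}^3]\ll l^{-1}$.

For $n=2$, the same lemma gives $T_2\le m_3^2\ll l^{-3}$. Moreover $T_2$ is the trace of $A^3$, where $A$ is the positive semidefinite operator on $L^2(\Sp)$ with kernel $\rho(x,y)^2=\langle e_x^{\otimes2},e_y^{\otimes2}\rangle$. The constant function is an eigenfunction of $A$ with eigenvalue $v_2$, so $T_2\ge v_2^3$. Hence $T_2\approx l^{-3}$ and $\E[\widetilde h_{l;4}^3]\approx(\log l)^{-3/2}$.
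\end{proof}

\subsection{General functionals and the Defect}

The truncation argument used for the Defect in \cite{MW} now applies to every nonlinear transform. The Defect itself corresponds to $G(t)=\operatorname{sign}(t)$.

\begin{corollary}
Let $G$ be square integrable for the standard Gaussian measure, and not almost everywhere equal to an affine function. Put $\mathcal G_l=\int_{\Sp}G(f_l(x))\,dx$. Then
\[
\frac{\mathcal G_l-\E[\mathcal G_l]}{\sqrt{\Var(\mathcal G_l)}}\to_d\Gauss .
\]
\end{corollary}

\begin{proof}
Write $G=\sum_qb_qH_q$, so that $\sum_qq!\,b_q^2<\infty$. The normalized variable is the orthogonal sum $\sum_{q\ge2}\alpha_q\widetilde h_{l;q}$, where $\alpha_q^2=q!\,b_q^2v_q/\Var(\mathcal G_l)$ and $\sum_q\alpha_q^2=1$. We claim that
\begin{equation}\label{eq:tail}
\lim_{Q\to\infty}\limsup_{l\to\infty}\sum_{q>Q}\alpha_q^2=0 .
\end{equation}
This is trivial if $G$ is a polynomial. Otherwise $b_q\ne0$ for some $q\ge5$, so $\Var(\mathcal G_l)\gg l^{-2}$. The claim follows because $v_q\le m_5\ll l^{-2}$ uniformly in $q\ge5$.

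By the Peccati--Tudor theorem \cite{PT}, unit variance sequences in distinct fixed chaoses that each converge to $\Gauss$ converge jointly to independent Gaussians. Characteristic functions converge locally uniformly, and $|\alpha_q|\le1$. So for fixed $Q$ and $t$, Theorem~\ref{thm:main} gives
\[
\E\Big[\exp\Big(it\sum_{q=2}^Q\alpha_q\widetilde h_{l;q}\Big)\Big]-\exp\Big(-\frac{t^2}2\sum_{q=2}^Q\alpha_q^2\Big)\longrightarrow0 .
\]
Now let $Q\to\infty$ and use \eqref{eq:tail}.
\end{proof}

\section{Appendix}

We check the nondegeneracy that \cite{MW} takes as a hypothesis. The first assertion below is classical. The second is due to \cite{GMT}, from which we take the idea of using a planar random walk.

\begin{lemma}\label{lem:pos}
We have $v_3>0$ for every even $l\ge2$, and $c_q>0$ for every $q\ge5$.
\end{lemma}

\begin{proof}
Take $q=3$ in \eqref{eq:g}. Then $v_3=\|g\|^2$, and the entries of $g$ are proportional to $\int Y_iY_jY_k\,dx$. By linearity, it suffices to find three complex spherical harmonics of degree $l$ whose product has nonzero integral. In Cartesian coordinates $(a,b,t)$, take $(a+ib)^l$, $(a-ib)^l$ and $P_l(t)$. Put $u(t)=(1-t^2)^l$, so that $P_l=u^{(l)}/(2^ll!)$ by Rodrigues' formula. After $l/2$ integrations by parts, the integral of the product is
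\[
\frac12\int_{-1}^1u(t)P_l(t)\,dt=\frac{(-1)^{l/2}}{2^{l+1}\,l!}\int_{-1}^1\big(u^{(l/2)}(t)\big)^2dt\ne0 .
\]

Now let $q\ge5$, and let $S_n$ be a sum of $n$ independent uniform unit vectors in $\mathbb R^2$. The characteristic function of $S_q$ is $J_0(|\cdot|)^q$, which is integrable. By Fourier inversion, $S_q$ has a continuous density whose value at the origin is $c_q/(2\pi)$.

We have $|S_2|=2\cos\phi$ with $\phi$ uniform on $[0,\pi/2]$. So on $0<|x|<2$ the density of $S_2$ is
\[
\frac1{\pi^2|x|\sqrt{4-|x|^2}}\ge\frac1{2\pi^2}.
\]
The probability $\delta=\Pr(|S_{q-2}|<3/2)$ is positive, since the event contains a neighbourhood of a walk that steps back and forth. Conditioning on the first $q-2$ steps gives, for $0<\varepsilon<1/2$,
\[
\Pr(|S_q|<\varepsilon)\ge\delta\cdot\frac{\pi\varepsilon^2}{2\pi^2}.
\]
Dividing by $\pi\varepsilon^2$ and letting $\varepsilon\to0$, we get $c_q\ge\delta/\pi>0$.
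\end{proof}

\end{document}
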